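# Covering numbers of contactomorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courte and Massot proved that if a closed contact manifold $V$ has a supporting open book with flexible pages, then every element of $\mathrm{Cont}_0(V)$ is a product of at most $128(\dim V+1)$ conjugates of $g^{\pm1}$, for any $g\neq1$. We show that $4(\dim V+1)$ conjugates of $g$ alone suffice, and we determine the optimal number for each such $V$ up to a factor $8$. We also prove uniform simplicity for two new families: the tight manifolds $\#_k(S^1\times S^2)$, and the ideal boundaries of $W\times\mathbb C^2$ for all Liouville manifolds $W$ of finite type.

## 1. Introduction

Let $(V^{2n+1},\xi)$, $n\ge1$, be a closed connected cooriented contact manifold, and let $G$ be the universal cover of $\mathrm{Cont}_0(V,\xi)$. Let $G^\times$ be the set of elements of $G$ not lying over the identity. Let $b(V)$ be the least number of open sets contactomorphic to the standard $\mathbb R^{2n+1}$ that cover $V$.

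### Previous results

Fraser, Polterovich and Rosen [FRP] proved boundedness of conjugation-invariant norms for standard spheres. The strongest uniform simplicity result I know is the main theorem of Courte and Massot [CM]. It says that if $V$ has a supporting open book with flexible Weinstein pages and $g\in G^\times$, then every element of $G$ is a product of at most $256(n+1)$ conjugates of $g^{\pm1}$. Its known examples are subcritically fillable, and in dimension three it covers only $S^3$.

Recall that $V$ is *non-orderable* if it has a contractible positive loop of contactomorphisms. Eliashberg, Kim and Polterovich [EKP] proved this for $\partial_\infty(W\times\mathbb C^2)$, with $W$ Liouville. Courte and Massot asked whether it holds for all open books with flexible pages.

Hedicke and Shelukhin [HS] proved non-orderability for $S^1\times S^2$, for smooth closed loose skeleta, and for subcritically fillable manifolds of dimension at least $5$. They bounded the contact Hofer norm for subcritical pages. They expected this bound to extend to flexible pages, and [CM] to extend to loose skeleta [HS, Remarks 1.6 and 1.9].

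### New results

Skeleta are defined in Section 2. All our statements descend from $G$ to $\mathrm{Cont}_0(V,\xi)$.

**Theorem A.** *Assume one of the following.*

*(i) $n\ge2$ and $V$ has a loose isotropic skeleton. This holds if $V$ has a supporting open book with flexible pages.*

*(ii) $V=\#_k(S^1\times S^2)$, $k\geq 0$, with its standard tight structure.*

*Put $N=8\min\{b(V),n+1\}$ in case (i) and $N=24$ in case (ii). Then for every $g\in G^\times$, every element of $G$ is a product of exactly $N$ conjugates of $g$.*

In case (i) the bound is optimal up to a factor $8$ for every $V$, even if inverses are allowed. Indeed, if $g$ is supported in a Darboux ball, a product of fewer than $b(V)$ conjugates of $g^{\pm1}$ has a fixed point, whereas a short Reeb flow has none. For $T^n\times S^{n+1}=\partial_\infty(T^*T^n\times\mathbb C)$ with $n\geq2$, cup length places the optimal number between $n+2$ and $8n+8$.

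**Theorem B.** *Suppose $V$ has a supporting open book with page $W\times\mathbb C$, where $W$ is any Liouville manifold of finite type. An example is $V=\partial_\infty(W\times\mathbb C^2)$. Then for every $g\in G^\times$, every element of $G$ is a product of at most $128(n+1)(8n+11)$ conjugates of $g^{\pm1}$.*

Theorem B gives uniformly simple contactomorphism groups for manifolds with no Weinstein filling, in every odd dimension at least $11$. To see this, take for $W$ the completion of a Liouville domain $M^{2n-3}\times[-1,1]$ with $M$ closed [MNW]. By [Zh, Theorem 1.1], every exact filling of $\partial_\infty(W\times \mathbb C^2)$ has the cohomology of $M$, and $2n-3>n+1$ for $n\ge5$.

Theorem A rests on bounded generation by two *fixed* subgroups. For a compact set $K\subset V$, let $G_K\subset G$ consist of the classes of isotopies compactly supported in $V\setminus K$.

**Theorem C.** *Under the hypotheses of Theorem A, there are isotropic skeleta $A,C$ with disjoint compact neighbourhoods $N_A,N_C$ such that $P=G_{N_A}$ and $Q=G_{N_C}$ satisfy*
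$$G=(PQ)^2P\ \text{ in case (i)},\qquad G=(PQ)^4P\ \text{ in case (ii)}.$$

**Corollary D.** *The manifolds of Theorem A are non-orderable, and the contact Hofer pseudo-norm is bounded on $G$.*

*Proof.* Write $1\in G$ as a product of conjugates of a short Reeb flow. This gives a contractible positive loop. The Hofer pseudo-norm is bounded on $G_A$ for every skeleton $A$ [HS, §1.1], so Theorem C bounds it on $G$. ∎

This answers the question of Courte and Massot and confirms both expectations of Hedicke and Shelukhin.

In case (i) the main gains are the constant and the removal of inverses. I do not know whether that case contains manifolds without flexible open books. The new manifolds are those of case (ii) and Theorem B. Overtwisted manifolds are not treated here.

The algebra below develops the displacement technique of [BIP, Ts], and uses products of sets $[G,k]$ as Nikolov and Segal do [NS]. Skeleta and loose Legendrians were brought to this problem in [CM]. Instead of removing crossings between two skeleta, as they do, we steer a third skeleton around the crossings.

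## 2. Conventions and quoted results

Elements of $G$ act on $V$ through their endpoints. An element $k$ *displaces* $U$ if $kU\cap U=\emptyset$. A *translate* of a set is its image under an element of $G$. We write $g^G$ for the conjugacy class of $g$, and put
$$[y,k]=yky^{-1}k^{-1},\qquad [G,k]=\{[y,k]:y\in G\}.$$
For open $U$, put $G(U)=G_{V\setminus U}$. We use three known facts.

* **(G1)** $kG(U)k^{-1}=G(kU)$, and $G(U)$ commutes with $G(U')$ if $U\cap U'=\emptyset$ [CM, §1].
* **(G2)** $G(U)$ is perfect. This is Rybicki's theorem [Ry], in the form for universal covers used in [CM].
* **(G3)** If $K,K'$ are compact and a contact isotopy satisfies $f_t(K)\cap K'=\emptyset$ for all $t$, then $f\in G_{K'}G_K$. This follows by cutting off the Hamiltonian [CM, Lemma 6.5].

A *skeleton* is a translate of the Liouville skeleton of a page of a supporting open book, taken with respect to an ideal Giroux form. A short Reeb flow displaces it. By [CM, Proposition 3.5 and §3.3], and [HS, Lemma 2.7] for Liouville pages, we have the following.

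* **(S)** Every skeleton $A$ has a disjoint *dual* skeleton $A^*$. There is a contact flow $\varphi_t$ preserving both, which carries any compact subset of $V\setminus A^*$ into any given neighbourhood of $A$ for all large $t$.

Taking complements shows that $\varphi_{-t}$ has the same property with $A$ and $A^*$ exchanged.

An *isotropic complex* is a set filtered by compact sets $A^{(0)}\subset\dots\subset A^{(n)}=A$, where each $A^{(j)}\setminus A^{(j-1)}$ is an isotropic submanifold consisting of finitely many open $j$-cells. For $n\geq2$ it is *loose* if $A\setminus A^{(n-1)}$ is empty or is a loose Legendrian in $V\setminus A^{(n-1)}$. As usual, each component must be loose in the complement of the others.

We call a skeleton *isotropic* if it and its dual are isotropic complexes. Weinstein pages with Morse–Smale Liouville fields give such skeleta, so they always exist [Gi]. They are loose for flexible pages [CM, §3.1], and for trivial monodromy when $n\geq2$ [HS, §1.1].

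We use Murphy's $h$-principle ([Mu]; see also [CE, §7.7]) in the following form.

* **(M)** Let $\Lambda$ be a properly embedded loose Legendrian with finitely many components in a contact manifold $Y$ of dimension at least $5$. Suppose a compactly supported smooth isotopy carries $\Lambda$ into an open set $Y'$. Then a compactly supported contact isotopy of $Y$ carries $\Lambda$ to a Legendrian that lies in $Y'$ and is loose there.

Indeed, the smooth isotopy lifts to a formal Legendrian isotopy. Murphy's existence theorem deforms its endpoint within $Y'$ to a loose Legendrian. Her uniqueness theorem joins this Legendrian to $\Lambda$ in $Y$. Both are applied relative to the complement of a compact set.

## 3. Theorem C implies Theorem A

**Lemma 1.** *Let $O\subset V$ be open and non-empty. Every isotropic complex is covered by $n+1$ translates of $O$. The manifold $V$ is covered by $b(V)$ translates of $O$, and also by $2n+2$ translates.*

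*Proof.* A finite disjoint union of closed isotropic discs lies in a translate of $O$. To see this, move the centres into $O$, shrink the discs, and apply isotopy extension.

Suppose $j$ translates cover $A^{(j-1)}$. The uncovered part of $A^{(j)}$ is a compact subset of the open $j$-cells, so it lies in such a union of discs. Induction gives the first claim.

A compact subset of a standard $\mathbb R^{2n+1}\subset V$ can be moved into $O$ using a cut-off dilation. This gives the second claim. For the third, cover an isotropic skeleton $A$ by $n+1$ translates, and use (S) to push the remainder of $V$ into a union of $n+1$ translates covering $A^*$. ∎

**Lemma 2.** *Let $A$ be an isotropic complex, $g\in G^\times$ and $b\ge\min\{b(V),n+1\}$. Then some element of $(g^G)^b$ displaces $A$.*

*Proof.* By Lemma 1 there are $g_1,\dots,g_b\in g^G$ such that each point of $A$ is moved by at least one of them. For a tuple $X=(X_1,\dots,X_b)$ of contact vector fields, with time-one flows $e^{X_j}$, put
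$$h_X=(e^{X_b}g_be^{-X_b})\cdots(e^{X_1}g_1e^{-X_1})\in(g^G)^b.$$
Fix $x\in A$ and let $j$ be the first index with $g_jx\ne x$. If $X_j$ vanishes near $x$ and the other $X_i$ vanish identically, then
$$h_X(x)=g_b\cdots g_{j+1}e^{X_j}(g_jx).$$
The vector $X_j(g_jx)$ can be chosen freely, so $X\mapsto h_X(x)$ is a submersion at $0$.

By compactness of $A$, there is a small ball in a finite-dimensional space of tuples on which this map is a submersion for every $x\in A$. By Sard's theorem, for almost every $X$ in this ball, each cell of $h_X(A)$ is transverse to each cell of $A$. Since $2n<\dim V$, they are disjoint. ∎

**Lemma 3.** *Let $U\subset U'$ be open. Suppose that $\sigma\in G(U')$, that the sets $\sigma^jU$ for $j\ge0$ are pairwise disjoint, and that $k$ displaces $U'$. Then*
$$G(U)\subset[G,k]^3\,[G,\sigma k\sigma^{-1}].$$

*Proof.* For $x\in G(U')$, the element $\bar x=kxk^{-1}$ commutes with $G(U')$, and $[x,k]=x\bar x^{-1}$. Let $x,y,z\in G(U')$ and $w=zyx$. The barred terms cancel in the following product:
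$$[x,k]\,[y,k]\,[z,k]\,[\sigma w^{-1}\sigma^{-1},\sigma k\sigma^{-1}]=xyz\,(\sigma w\sigma^{-1})^{-1}.\tag{1}$$

Let $p_0\in G(U)$. By (G2) it is a product of some number $r$ of commutators in $G(U)$. Inductively write $p_j=[x_j,y_j]q_j$, where $q_j$ is a product of $r-j-1$ commutators in $G(U)$. Put
$$z_j=x_j^{-1}y_j^{-1}q_j,\qquad p_{j+1}=z_jy_jx_j=(y_jx_j)^{-1}q_j(y_jx_j).$$
Then $p_j=x_jy_jz_j$ and $p_r=1$.

Set $x=\prod_{j<r}\sigma^jx_j\sigma^{-j}$, and define $y$ and $z$ likewise. Factors with different $j$ commute, so
$$xyz=\prod_{j=0}^{r-1}\sigma^jp_j\sigma^{-j},\qquad \sigma w\sigma^{-1}=\prod_{j=1}^{r}\sigma^jp_j\sigma^{-j}.$$
The right side of (1) is therefore $p_0$. ∎

**Lemma 4.** *Let $K$ be a compact neighbourhood of a skeleton $A$, and let $h$ displace $A^*$. There are $k,k'\in h^G$ with $k(V\setminus K)\subset K$ and $G_K\subset[G,k]^3[G,k']$.*

*Proof.* Put $U=V\setminus K$. By (S), the backward orbit of a compact subset of $V\setminus A$ is relatively compact in $V\setminus A$. On such a subset, the backward flow therefore agrees with a flow in $G_A$.

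Push $\overline U$ close to $A^*$, and then off $A^*$ by a short cut-off Reeb flow. This gives $v\in G_A$ such that $L=v\overline U$ misses $A\cup A^*$. Choose $T$ with $\varphi_{-t}L\cap L=\emptyset$ for all $t\ge T$. Cutting off $\varphi_{-T}$ and conjugating by $v^{-1}$ gives $\sigma\in G_A$ for which the sets $\sigma^jU$, $j\geq0$, are pairwise disjoint.

Choose an open set $U'\supset U$, relatively compact in $V\setminus A$, with $\sigma\in G(U')$. For large $t$, the element $k=\varphi_th\varphi_{-t}$ displaces $U'$. Now apply Lemma 3. ∎

*Proof of Theorem A, assuming Theorem C.* Let $b=\min\{b(V),n+1\}$ in case (i) and $b=2$ in case (ii). Put $S=(g^G)^b$. Lemmas 2 and 4 give $k,k'\in S$ with
$$k(V\setminus N_A)\subset N_A,\qquad P\subset[G,k]^3[G,k'].$$
For $p\in P$ we have $p=[p,k]\cdot kpk^{-1}$. The last factor is supported in $N_A$, so it lies in $Q$. Hence $PQ\subset[G,k]Q$. Symmetrically, $QP\subset[G,l]P$ for some $l\in S$.

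Apply these inclusions from left to right in $G=(PQ)^rP$. We obtain
$$G=[G,k_1]\cdots[G,k_m],\qquad m=2r+4,$$
for fixed elements $k_i\in S$. The set $S$ is conjugation invariant and $[G,k_i]\subset Sk_i^{-1}$. Hence $G=S^mk_1^{-1}\cdots k_m^{-1}$, and so $G=S^m$. Finally, $m=8$ in case (i) and $m=12$ in case (ii). ∎

## 4. Steering a skeleton around crossings

In dimension three we replace (M) by a relative form of the Fuchs–Tabachnikov stabilization theorem [FT]. Let $\Lambda$ be a properly embedded finite union of open Legendrian arcs. Write $S^m\Lambda$ for the result of adding $m$ positive and $m$ negative zigzags to each arc. It is well defined up to compactly supported contact isotopy, and can be taken arbitrarily close to $\Lambda$. For an isotropic graph $A$, we define $S^mA$ by stabilizing its edges.

**Lemma 5.** *Let $\Lambda$ be such a union of arcs in a contact $3$-manifold $Y$. Suppose a compactly supported smooth isotopy carries $\Lambda$ into an open set $Y'$. Then, for some $m$, a compactly supported contact isotopy carries $S^m\Lambda$ into $Y'$.*

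*Proof.* Call a compactly supported diffeomorphism $\Phi$ *good* if the conclusion holds for all $\Lambda$ and $Y'$ with $\Phi\Lambda\subset Y'$. A composite $\Phi_2\Phi_1$ of good maps is good: first use $\Phi_1$ with the open set $\Phi_2^{-1}Y'$, and then use $\Phi_2$. A uniform limit of good maps supported in a fixed compact set is also good.

Reeb fields of contact forms span each tangent space. By the Euler–Trotter product formula, it therefore suffices to treat the flow $\Phi_t$ of $\rho R$, where $R$ is the Reeb field of a contact form $\alpha$ and $\rho$ has compact support. For this flow,
$$\Phi_t^*\alpha=\alpha+d\tau_t,\qquad \tau_t=\int_0^t\rho\circ\Phi_s\,ds.$$

On each arc take a compact subarc whose interior contains the intersection of that arc with $\operatorname{supp}\rho$. Near it choose coordinates with $\alpha=dz-p\,dq$ and $\Lambda=\{p=z=0\}$. Put $Z=z+\tau_t$. Then $\Phi_t^*\alpha=dZ-p\,dq$, and the contact condition gives $\partial_zZ>0$. In the coordinates $(q,p,Z)$, the arc is $\{p=0,\ Z=v_t(q)\}$, where $v_t(q)=\tau_t(q,0,0)$.

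It suffices to construct, for every $\varepsilon>0$, a Legendrian isotopy $\gamma_t$ in
$$\{|p|<\varepsilon,\ |Z-v_t(q)|<\varepsilon\}$$
that is standard near the ends and starts at a stabilization $S^m$ of the zero section. For small $\varepsilon$, the Legendrian isotopy $\Phi_t(\gamma_t)$ then ends in $Y'$, and isotopy extension applies.

Let $F_k$ be an embedded ascending sawtooth front in the unit square, going from $(0,0)$ to $(1,1)$ with $k$ zigzags. Take it horizontal near its ends, with slopes $O(1/k)$. Put $\eta=\varepsilon/3$. Subdivide the $q$-interval into $M$ intervals $[q_i,q_{i+1}]$ on which every $v_t$ oscillates by less than $\eta$.

On the first half of each interval, start at height $v_t(q_i)$ and insert a rescaled $F_k$ rising by
$$\eta+v_t(q_{i+1})-v_t(q_i)>0.$$
On the second half insert an upside-down copy descending by $\eta$.

These fronts are embedded, depend smoothly on $t$, and stay within $\varepsilon$ of the graph of $v_t$. For large $k$ their slopes are less than $\varepsilon$ in absolute value. At $t=0$ they represent $S^{Mk}$. Use the same $M$ and $k$ on all arcs. ∎

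**Proposition 6.** *Let $A,C$ be disjoint isotropic complexes. If $n\ge2$, assume that $A$ is loose in $V\setminus C$. Then for every $f\in G$ and every open neighbourhood $O$ of $C$,*
$$f\in G_C\,G_{A'}\,G_C\,G(O).$$
*Here $A'=A$ if $n\ge2$. If $n=1$, then $A'=S^mA\subset V\setminus C$ for some $m$ depending on $f$.*

*Proof.* Shrink $O$ so that its closure misses $A$ and, when $n\geq2$, a loose chart for each top cell. Represent $f$ by an isotopy $f_t$ with Hamiltonian $H_t$.

**Step 1: general position.** Apply Sard's theorem to a finite-dimensional family in $G(O)$ that moves each point of $C$ in all directions. We obtain $u\in G(O)$ such that $B=uC$ and $B_t=f_tB$ have the following properties.

* Every $B_t$ misses $A^{(n-1)}$. This is possible because $(n+1)+(n-1)<2n+1$.
* $B_0$ and $B_1$ miss $C$.
* On each cell of $B$, the map $(t,y)\mapsto f_t(y)$ is transverse to each cell of $C$.

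Thus $B_t$ meets $C$ only in top cells, and by compactness there are finitely many such *crossings*. Put
$$Y_t=V\setminus(C\cup B_t\cup A^{(n-1)}).$$

We will construct a contact isotopy $a_t$, supported away from $C\cup A^{(n-1)}$, such that
$$a_t(A')\cap B_t=\emptyset\quad\text{for all }t.\tag{2}$$
We may insert pauses into $f_t$, since this does not change its class in $G$. Let $\Lambda_t$ be the union of the top cells of $a_t(A')$. If $n\ge2$, we also keep $\Lambda_t$ loose in $Y_t$.

If $n=1$, we may stabilize $\Lambda_s$ at any stage $s$ of the construction. Indeed, a sufficiently small further stabilization of $A'$ still satisfies (2) for $t\le s$, and $a_s$ carries its edges to a stabilization of $\Lambda_s$ in $Y_s$. We take all these stabilizations of $A$ outside $\overline O$.

**Step 2: intervals without crossings.** Multiply $H_t$ by a time-dependent function equal to $1$ near $B_t$ and to $0$ near $C\cup A^{(n-1)}$. The resulting isotopy carries $Y_s$ onto $Y_t$. We use it to continue $a_t$.

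**Step 3: a crossing time $t_0$.** Around the crossing points choose disjoint smooth charts that miss $A^{(n-1)}$. By transversality we can choose their coordinates $(x,y,z)\in\mathbb R^n\times\mathbb R^n\times\mathbb R$ so that, for $t$ near $t_0$,
$$C=\{y=0,\ z=0\},\qquad B_t=\{x=0,\ z=t-t_0\}.$$
Let $E'\subset\operatorname{Int}E$ be unions of small closed round balls centred at the crossings. Fix a function $\chi$ equal to $1$ near $B_{t_0}\setminus\operatorname{Int}E'$ and to $0$ near $C\cup A^{(n-1)}$.

For small $\delta>0$ put $s=t_0-\delta$. Let $c_t$, for $|t-t_0|\le\delta$, be the flow of $\chi H_t$ with $c_s=\mathrm{id}$. We claim that
$$c_t^{-1}(B_t)\subset B_s\cup E.\tag{3}$$
Let $w\in B$. If $f_{t_0}(w)\notin E'$, its trajectory stays where $\chi=1$, so $c_t^{-1}f_t(w)=f_s(w)$. If $f_{t_0}(w)\in E'$, then $c_t^{-1}f_t(w)\in E$ because $\delta$ is small. This proves (3). The choices of $E$, $\chi$ and $\delta$ do not depend on $a_t$.

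By (3), $c_t(Y_s\setminus E)\subset Y_t$. So it suffices to pause at time $s$ and move $\Lambda_s$ into $Y_s\setminus E$ by a compactly supported contact isotopy of $Y_s$, making it loose there if $n\geq2$. We can then continue with $c_t$.

We first do this smoothly. Since $n+1<2n+1$, we can perturb $\Lambda_s$ off the segments
$$I=\{x=y=0,\ -\delta\le z\le0\}.$$
Choose a function $\kappa(z)$ that is zero on $[-\delta,0]$, negative for $z<-\delta$ and positive for $z>0$. Consider the field
$$x\partial_x+y\partial_y+\kappa(z)\partial_z,$$
multiplied by a non-negative cut-off that is positive on $E$ and supported in the charts. It is tangent to $C$ and to $B_s$. Its flow expels from $E$ every compact set disjoint from the segments $I$.

This gives a compactly supported smooth isotopy of $\Lambda_s$ in $Y_s$ that ends in $Y_s\setminus E$. Now (M) for $n\ge2$, or Lemma 5 for $n=1$, provides the required contact isotopy.

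**Step 4: conclusion.** After finitely many crossings we have $a\in G_C$ satisfying (2). By (G3),
$$a^{-1}f\in G_{A'}G_B=G_{A'}\,uG_Cu^{-1}.$$
Since $u\in G(O)\subset G_{A'}$, the proposition follows. ∎

**Lemma 7.** *Disjoint skeleta $A,C$ have disjoint compact neighbourhoods $N_A,N_C$ such that $P=G_{N_A}$ and $Q=G_{N_C}$ satisfy*
$$(G_CG_A)^rG_C\subset(PQ)^{r+1}P\qquad\text{for all }r\ge0.$$

*Proof.* Take disjoint compact neighbourhoods $N_A'$ and $N_C'$, each missing the corresponding dual skeleton. For large $T$, the set $N_A=\varphi_T(N_A')$ is a neighbourhood of $A$ whose forward orbit stays in $N_A'$. Define $N_C$ likewise.

A cut-off flow $\hat\varphi_t\in Q$ agrees with $\varphi_t$ on $N_A$ for $t\geq0$. It shrinks $N_A$ into any neighbourhood of $A$. Hence each element of $G_A$ lies in $\hat\varphi_tP\hat\varphi_t^{-1}$ for large $t$. So $G_A\subset QPQ$, and symmetrically $G_C\subset PQP$.

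In the given word, replace each $G_C$ by $PQP$ and use $PG_AP=G_A$. Then replace each $G_A$ by $QPQ$. ∎

*Proof of Theorem C in case (i).* Let $A$ be a loose isotropic skeleton. Apply (M) to the constant isotopy, with $Y=V\setminus A^{(n-1)}$ and $Y'=Y\setminus A^*$. It gives $\psi\in G$ such that $\psi A$ lies in $V\setminus A^*$ and is loose there.

Put $C=\psi^{-1}A^*$, and choose $N_A,N_C$ by Lemma 7. Proposition 6, with $O=V\setminus N_A$, gives
$$G=G_CG_AG_CP\subset(PQ)^2P.\qquad∎$$

## 5. Dimension three

Write $\#_k(S^1\times S^2)=\partial_\infty(W\times\mathbb C)$, where $W$ is a completed disc with $k$ one-handles. On each handle use the Liouville form $p\,dq+d(p\,\mu(q))$, where $\mu$ is non-decreasing and vanishes exactly on a closed interval with non-empty interior $J$. Each handle then contains a copy of $(T^*J,p\,dq)$.

Let $A$ and $C=A^*$ be the skeleta of the pages $\arg\zeta=0$ and $\arg\zeta=\pi$, where $\zeta=x+iy$ is the coordinate on $\mathbb C$. Both are isotropic graphs.

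We need a form of the Legendrian light bulb trick [Go, DG] whose cost does not depend on the number of stabilizations. A similar use of parallel copies appears in [dPN] for overtwisted discs.

**Lemma 8.** *For each stabilization $S^mA\subset V\setminus C$, there is $\beta\in G_CG_AG_C$ with $\beta A=S^mA$.*

*Proof.* **The local model.** For any open subinterval $J'\subset J$ we have $T^*J'\cong T^*\mathbb R$. The part of $V$ coming from $T^*J'\times\mathbb C$ is therefore
$$\mathbb R_q\times\{p^2+x^2+y^2=1\},\qquad\alpha_0=p\,dq+\tfrac12(x\,dy-y\,dx).$$
In it, $A$ and $C$ are the lines $x=1$ and $x=-1$.

All the forms $\alpha_c=\alpha_0+c\,dp$ are contact, and both lines are Legendrian for all $c$. Gray's vector field is tangent to these lines, and it is complete because it is $q$-invariant. So we may replace $\alpha_0$ by $\alpha_1$. The map
$$(X,Y,Z)=\big(e^{q/2}x,\ e^{q/2}y,\ e^q(p+xy/2)\big)$$
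pulls $dZ-Y\,dX$ back to $e^q\alpha_1$. It identifies our region with the standard $\mathbb R^3\setminus\{0\}$. The sets $A$ and $C$ become the positive and negative halves of the $X$-axis $\ell$.

**One double stabilization.** Consider long Legendrian knots whose fronts consist of three consecutive strands:

1. The first follows $\ell$ from $-\infty$ to $X=1$ and rises to a right cusp at $X=2$.
2. The second returns above the first to a left cusp at $X=-2$.
3. The third runs to the right below $\ell$ and rejoins $\ell$ at $X=3$.

In $K^+$ the left cusp lies just above $\ell$, so the third strand crosses $\ell$ next to it. In $K^-$ it lies just below $\ell$, so the second strand crosses $\ell$ next to it. There are no other crossings.

The knot $K^+$ is obtained from $\ell$ by a Legendrian Reidemeister I move. The knot $K^-$ is smoothly trivial, with one negative crossing, one upward cusp and one downward cusp. Relative to $\ell$ it has $tb=-2$ and rotation number $0$. Hence it is Legendrian isotopic to $S^1\ell$ [EF].

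Delete the closed negative half-axis from $K^\pm$. This leaves arcs $\gamma^\pm\subset\mathbb R^3\setminus\{0\}$ that miss $C$ and agree with $A$ near their ends.

Translate $K^\pm$ to the right until the cusps and the crossing lie in $\{X>0\}$, and then perform the above isotopies inside that half-space. Throughout, the closed negative half-axis is an initial segment of an embedded knot. Thus $\gamma^+$ is isotopic to $A$, and $\gamma^-$ to $S^1A$, by compactly supported Legendrian isotopies in the complement of $C\cup\{0\}$.

Lowering the left cusp is a Legendrian isotopy from $\gamma^+$ to $\gamma^-$, because the negative half-axis is not part of these arcs. It is supported in $\{X<0\}$, away from $A$. Extending the three isotopies
$$A\to\gamma^+\to\gamma^-\to S^1A$$
gives an element of $G_CG_AG_C$ whose three factors are supported in our region.

**Many stabilizations.** Do this simultaneously over $m$ disjoint subintervals of each $J$. Factors from different regions commute, so the product still lies in $G_CG_AG_C$. Finally, any two choices of $S^mA$ in $V\setminus C$ differ by an element of $G_C$. ∎

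*Proof of Theorem C in case (ii).* We have $G_{S^mA}=\beta G_A\beta^{-1}$ with $\beta$ as in Lemma 8. Proposition 6 and Lemma 7 give
$$G=(G_CG_A)^3G_CP\subset(PQ)^4P.\qquad∎$$

This completes the proofs of Theorems A and C.

## 6. Liouville pages

A Liouville skeleton can have dimension greater than $n$, so the general position arguments above do not apply to it. Instead we transfer a factorization from the diffeomorphism group. We start with a variant of Tsuboi's theorem [Ts].

**Proposition 9.** *Every element of $\widetilde{\mathrm{Diff}}_0(V)$ is a product of $8(n+1)$ classes of isotopies, each supported in the interior of a smooth closed ball.*

*Proof.* Choose a self-indexing Morse function and a Morse–Smale gradient. Let $A$ be the union of the descending cells of critical points of index at most $n$. Let $A^*$ be the union of the ascending cells of the other critical points. These are complexes of dimension at most $n$, and they satisfy (S) for the descending flow. By general position, small isotopies displace them.

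The proof of Theorem A(i) now applies to diffeomorphisms, with $C=A^*$. We cut off vector fields instead of Hamiltonians, and Thurston's theorem [Th] replaces (G2). In Step 3 of Proposition 6 we use the smooth isotopy itself, so (M) is not needed. Finally, take $g$ supported in a ball. ∎

Call a compact set $A\subset V$ *pliable* if it has the following property. Let $\Phi_{s,t}$, $(s,t)\in[0,1]^2$, be a smooth family of diffeomorphisms, supported in a compact subset of an open set $U$, with $\Phi_{s,0}=\mathrm{id}$. Then there are families of contactomorphisms $\Psi_{s,t}$ with these same properties that approximate $\Phi_{s,t}$ uniformly on $A$, as closely as we wish. Translates of pliable sets are pliable.

The next lemma is a form of Gromov's flexibility for isocontact embeddings [Gr]. We derive it from the theorem on approximate integration of tangential homotopies, in its relative parametric form [EM, §§4.4–4.5]:

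* **(T)** Let $K$ be a compact polyhedron of positive codimension in a submanifold $Y\subset V$ of positive codimension. Near $K$, any homotopy of the tangent plane field of $Y$ is approximated by the tangent planes of a $C^0$-small isotopy of embeddings. This holds with parameters, and relative to a closed set near which the homotopy is constant.

**Lemma 10.** *Let $Y\subset V$ be a contact submanifold of codimension two with trivial normal bundle. Every compact polyhedron $K\subset Y$ of positive codimension is pliable.*

*Proof.* Fix $U$. Call a family of embeddings $e_{s,t}:K\to V$ *shadowed* if it is a uniform limit of families $\Psi_{s,t}e_{s,0}$, where $\Psi_{s,t}$ is contact and compactly supported in $U$, and $\Psi_{s,0}=\mathrm{id}$.

This property passes to uniform limits with fixed $e_{s,0}$. It also passes to concatenations in $t$: approximate the second family first, and then use the uniform continuity of that approximation to choose the accuracy for the first. All choices below can be made smoothly in $s$.

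**Step 1: motions tangent to a contact submanifold.** Let $Y_s$ be a family of contact submanifolds as in the statement, with $e_{s,0}(K)\subset Y_s$. We claim that the motion induced by any diffeotopy compactly supported in $Y_s\cap U$ is shadowed.

By the Euler–Trotter formula, it suffices to treat the flow of $\rho R$, where $R$ is the Reeb field of a contact form $\beta$ on $Y_s$. Around the relevant compact part of $Y_s$, use a standard neighbourhood
$$(Y_s\times D^2,\ \ker(\beta+r^2d\theta)).$$
For small $r_0$, consider the Hamiltonian $\rho\cdot(1-r^2/r_0^2)$. Cut it off at a fixed larger radius so that its support lies in $U$. It vanishes on the hypersurface $\{r=r_0\}$, and its contact field there is
$$\rho\,(R-r_0^{-2}\partial_\theta).$$
So its flow preserves this hypersurface and projects to the flow of $\rho R$.

Let $x,y$ be Cartesian coordinates on $D^2$. A cut-off of the contact field $\partial_x-yR$ moves the relevant part of $Y_s\times\{0\}$ to $Y_s\times\{(r_0,0)\}$ in time $r_0$. Conjugate the preceding flow by this map. As $r_0\to0$, the result converges uniformly on $e_{s,0}(K)$ to the flow of $\rho R$. This proves the claim.

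**Step 2: motions through contact submanifolds.** Let $e_{s,t}$ be embeddings of a neighbourhood of $K$ in $Y$, equal to the inclusion at $t=0$. Assume that their images are contact submanifolds, and that their velocity is supported in a compact subset of $U$. We claim that $e_{s,t}|_K$ is shadowed.

Split the velocity into a tangential part and a part $v$ in the symplectic normal bundle. Let $\alpha$ be a contact form. Choose a Hamiltonian that vanishes on the image and has normal derivative $-\iota_vd\alpha$ near $e_{s,t}(K)$. Its contact field equals $v$ there, and we may take it supported in $U$.

On each interval $[t_i,t_{i+1}]$ of a sufficiently fine subdivision, we therefore have, near $K$,
$$e_{s,t}=\psi_{s,t}\,\gamma_{s,t}\,e_{s,t_i}.$$
Here $\psi$ is a contact isotopy and $\gamma$ is a diffeotopy of the image of $e_{s,t_i}$, both compactly supported in $U$. That image has trivial normal bundle, by continuity. Step 1 and concatenation prove the claim.

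**Step 3: arbitrary motions.** Given $\Phi_{s,t}$, choose bundle automorphisms $T_{s,t}$ of $TV$ carrying $\xi$ to $\Phi_{s,t}^*\xi$ and respecting their conformal symplectic structures. Take them equal to the identity at $t=0$ and away from the support of $\Phi$.

The planes $T_{s,t}(TY)$ are transverse to $\Phi_{s,t}^*\xi$ and meet it in symplectic subspaces. This condition is open. So (T) gives embeddings $i_{s,t}$ of a neighbourhood of $K$, arbitrarily $C^0$-close to the inclusion, such that $\Phi_{s,t}i_{s,t}$ satisfies the hypotheses of Step 2. Hence $\Phi_{s,t}|_K$ is shadowed. ∎

*Proof of Theorem B.* Let $A$ be the skeleton of the page $W\times\mathbb C$. Near $A$, the manifold $V$ is the contactization $W\times\mathbb C\times(-\varepsilon,\varepsilon)$. The set $A$ lies in a compact part of the hypersurface $W\times\{0\}\times\{0\}$ of the contact submanifold $W\times\{0\}\times(-\varepsilon,\varepsilon)$. By Lemma 10, $A$ is pliable. Let $A'$ be a translate of $A$ disjoint from it.

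**Step 1: every $f\in G$ is a product of $8n+11$ conjugates of elements of $G_A$.** By Proposition 9, the path $f_t$ is homotopic in $\mathrm{Diff}_0(V)$, with fixed endpoints, to a concatenation $u_t$ of $8(n+1)$ isotopies supported inside balls $D_i$.

Apply pliability successively to $A$ and its images. This gives a concatenation $\hat u_t$ of contact isotopies supported inside the same balls, which approximates $u_t$ on $A$. A smooth isotopy moves $A$ off $D_i$, so by pliability a contact isotopy does too. Hence each of the $8(n+1)$ factors of $\hat u$ is conjugate into $G_A$.

Put $w_t=f_t^{-1}\hat u_t$ and $\ell_t=f_t^{-1}u_t$. If the approximation is close enough, then $w_tA\cap\ell_tA'=\emptyset$ for all $t$. The loop $\ell_t$ has a smooth contraction $\ell_{s,t}$, with $\ell_{1,t}=\ell_t$, and with $\ell_{s,t}=\mathrm{id}$ when $s=0$ or $t\in\{0,1\}$.

Approximate this family on $A'$ by contactomorphisms $v_{s,t}$ with $v_{s,0}=\mathrm{id}$. Let $v\in G$ be the class of $t\mapsto v_{1,t}$. Then $w_tA\cap v_{1,t}A'=\emptyset$, so $v^{-1}w\in G_{A'}G_A$ by (G3).

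The class $v$ is also represented by $t\mapsto v_{0,t}$ followed by $s\mapsto v_{s,1}$. Along this path the image of $A'$ stays near $A'$, hence away from $A$. So $v\in G_AG_{A'}$, again by (G3).

Therefore $w\in G_AG_{A'}G_A$, and $f=\hat uw^{-1}$ has the required form.

**Step 2: counting conjugates.** Let $U'$ be a Darboux ball displaced by $g$. A cut-off dilation supported in $U'$ has a non-empty open set $O\subset U'$ with pairwise disjoint forward images. By Lemma 3, every element of $G(O)$ is a product of $8$ conjugates of $g^{\pm1}$.

By Lemma 1, $V$ is covered by $2n+2$ translates of $O$. A sufficiently short Reeb flow $h$ displaces $A^*$. By the usual fragmentation of a small isotopy, it is a product of $2n+2$ elements, one supported in each of these translates. So $h$ is a product of $16(n+1)$ conjugates of $g^{\pm1}$.

By Lemma 4, each element of $G_A$ is a product of $8$ conjugates of $h^{\pm1}$. Together with Step 1, this gives the bound
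$$(8n+11)\cdot8\cdot16(n+1)=128(n+1)(8n+11).\qquad∎$$

## References

* [BIP] D. Burago, S. Ivanov, L. Polterovich, *Conjugation-invariant norms on groups of geometric origin*, Adv. Stud. Pure Math. 52 (2008).
* [CE] K. Cieliebak, Y. Eliashberg, *From Stein to Weinstein and Back*, AMS, 2012.
* [CM] S. Courte, P. Massot, *Contactomorphism groups and Legendrian flexibility*, arXiv:1803.07997.
* [DG] F. Ding, H. Geiges, *The diffeotopy group of $S^1\times S^2$ via contact topology*, Compos. Math. 146 (2010).
* [dPN] Á. del Pino, L. Nakamura, *The size of an overtwisted disk*, arXiv:2610.35755.
* [EF] Y. Eliashberg, M. Fraser, *Topologically trivial Legendrian knots*, J. Symplectic Geom. 7 (2009).
* [EKP] Y. Eliashberg, S. S. Kim, L. Polterovich, *Geometry of contact transformations and domains: orderability versus squeezing*, Geom. Topol. 10 (2006).
* [EM] Y. Eliashberg, N. Mishachev, *Introduction to the h-Principle*, AMS, 2002.
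* [FRP] M. Fraser, L. Polterovich, D. Rosen, *On Sandon-type metrics for contactomorphism groups*, arXiv:1207.3151.
* [FT] D. Fuchs, S. Tabachnikov, *Invariants of Legendrian and transverse knots in the standard contact space*, Topology 36 (1997).
* [Gi] E. Giroux, *Géométrie de contact: de la dimension trois vers les dimensions supérieures*, Proc. ICM 2002.
* [Go] R. Gompf, *Handlebody construction of Stein surfaces*, Ann. of Math. 148 (1998).
* [Gr] M. Gromov, *Partial Differential Relations*, Springer, 1986.
* [HS] J. Hedicke, E. Shelukhin, *Non-orderability and the contact Hofer norm*, arXiv:2411.19887.
* [MNW] P. Massot, K. Niederkrüger, C. Wendl, *Weak and strong fillability of higher dimensional contact manifolds*, Invent. Math. 192 (2013).
* [Mu] E. Murphy, *Loose Legendrian embeddings in high dimensional contact manifolds*, arXiv:1201.2245.
* [NS] N. Nikolov, D. Segal, *Generators and commutators in finite groups; abstract quotients of compact groups*, Invent. Math. 190 (2012).
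* [Ry] T. Rybicki, *Commutators of contactomorphisms*, Adv. Math. 225 (2010).
* [Th] W. Thurston, *Foliations and groups of diffeomorphisms*, Bull. Amer. Math. Soc. 80 (1974).
* [Ts] T. Tsuboi, *On the uniform simplicity of diffeomorphism groups*, in *Differential Geometry*, World Scientific, 2009.
* [Zh] Z. Zhou, *On fillings of $\partial(V\times\mathbb D)$*, arXiv:2006.11995.
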